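\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\pt}{\mathrm{pt}}

\newtheorem{thmmain}{Theorem}
\renewcommand{\thethmmain}{\Alph{thmmain}}
\newtheorem{cormain}[thmmain]{Corollary}
\newtheorem{prp}{Proposition}
\newtheorem{lma}[prp]{Lemma}

\title[Quantum cohomology of twistor spaces]{A short computation of the quantum cohomology of twistor spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Evans's presentation of the small quantum cohomology of the twistor space of a hyperbolic 6-manifold, with no assumption on the Stiefel--Whitney classes beyond orientability. A Busemann function defines an explicit perturbation of the Eells--Salamon almost complex structure. Stokes's theorem shows that, after this perturbation, every sphere of low degree through a chosen point covers a single twistor line, and that this line is regular. This replaces the obstruction bundle and gluing arguments of the original proof.
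\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed, connected, oriented hyperbolic 6-manifold. Its twistor space $\tau\colon Z\to M$ is the $\CC\PP^3$-bundle of orthogonal complex structures on $TM$ which induce the given orientation. Reznikov \cite{Rez} put a symplectic form on $Z$, and Fine and Panov \cite{FP} showed that the result is monotone but not K\"ahler. The form is compatible with the almost complex structure $J_-$ of Eells and Salamon \cite{ES}, whose holomorphic spheres all lie in fibres of $\tau$. These spheres are easy to list, but they move in families of more than the expected dimension. Evans \cite{Ev} overcame this difficulty and computed the quantum cohomology of $Z$. We give a simpler proof of his theorem.

Write $\chi\in H^6(M)$ for the Euler class of $M$, and $\mH$ for the bundle $\tau^*TM$ with its tautological complex structure. Let $\Lambda=\CC[q]$, where $q$ records the class of a line in a fibre.

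\begin{thmmain}\label{main}
The small quantum cohomology of $Z$ is
\[QH^*(Z;\Lambda)\cong H^*(M;\Lambda)[\alpha]/(\alpha^4=8\alpha\tau^*\chi+8q\alpha^2-16q^2),\]
where $\alpha=c_1(\mH)=-c_1(Z)$. The cup powers of $c_1(\mH)$ are expressed in quantum powers of $\alpha$ by
\[c_1(\mH)^2=\alpha^2-4q,\qquad c_1(\mH)^3=\alpha^3-4\alpha q.\]
Moreover $Z$ is uniruled.
\end{thmmain}

\begin{proof}
Put $h=\frac12c_1(Z)=-\frac12\alpha$. We write $h^k$ for cup powers and $h^{\star k}$ for quantum powers. We prove three things below.
\begin{itemize}
\item The classes $1,h,h^2,h^3$ are a basis of $H^*(Z)$ over $H^*(M)$, and $h^4=-h\,\tau^*\chi$ (Lemma \ref{classical}).
\item Quantum and cup multiplication by a class $\tau^*y$ agree (Proposition \ref{module}).
\item $h\star h=h^2+q$, $\ h\star h^2=h^3$ and $h\star h^3=h^4+qh^2$ (Proposition \ref{products}).
\end{itemize}
The last item gives
\[h^2=h^{\star2}-q,\qquad h^3=h^{\star3}-qh,\qquad h^4=(h^{\star2}-q)^{\star2}.\]
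Hence $QH^*(Z;\Lambda)$ is an algebra over $H^*(M;\Lambda)$ with basis $1,h,h^{\star2},h^{\star3}$, and it is presented by the monic relation $(h^{\star2}-q)^{\star2}=-h\,\tau^*\chi$. Substituting $h=-\alpha/2$ gives the stated formulae. The coefficient of $q$ in $h\star h$ is a nonzero genus zero invariant with a point constraint, so $Z$ is uniruled.
\end{proof}

Theorem \ref{main} is \cite[Theorem A]{Ev}, with two differences. First, Evans assumes that all Stiefel--Whitney classes of $M$ vanish, and suggests that orientability should be enough, as we confirm. Second, he prints these formulae with $\alpha=c_1(Z)$. For that generator the term $8\alpha\tau^*\chi$ and the formula for $c_1(\mH)^3$ change sign. The sign misprint in the relation was pointed out by Hugtenburg \cite[Theorem 6.1 and the remark after it]{Hug}, who also records the following consequence.

\begin{cormain}
Quantum multiplication by $c_1(Z)$ has characteristic polynomial $(\lambda^2-4q)^{2m}$, where $m=\dim H^*(M;\CC)$.
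\end{cormain}

\begin{proof}
Filter by degree in $H^*(M)$. The class $\tau^*\chi$ acts as zero on the associated graded module, which is therefore a sum of $m$ copies of $\Lambda[\alpha]/((\alpha^2-4q)^2)$.
\end{proof}

The only other proof of Theorem \ref{main} that we know is the original one. It computes the contribution of lines from an obstruction bundle, using Borel--Hirzebruch integration and decompositions of the diagonal. It then excludes curves of higher degree by an implicit function theorem and a gluing theorem for varying almost complex structures. Here the pointwise identity \eqref{key} takes the place of all this. It classifies the spheres for a perturbed structure $J_v$, and it shows that the surviving lines are regular and count positively. The perturbation depends on a unit vector $v\in TM$. There is no global choice of $v$, but we only need one along cycles of dimension at most four, where there is no obstruction.

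The starting point is due to Evans. He deforms $J_-$ infinitesimally by a vector field \cite[Section 8.1]{Ev}, and he gives a heuristic picture in which the surviving lines are the fibres of $\CC\PP^3\to S^4$ \cite[Section 9.1]{Ev}. Our contribution is a finite perturbation for which this picture is exactly true, for an elementary reason. Letting the almost complex structure depend on a parameter is a standard device, developed for example by L\^e and Ono \cite{LO}; we prove the easy case that we need. Evans also mentions an argument of Fine and Panov for uniruledness, which we have not seen. His separate theorem on the Floer theory of Reznikov Lagrangians is not treated here.

\subsection{Outline of the paper}
Section \ref{twistor} describes $Z$ and its classical cohomology. Section \ref{gw} recalls the general facts about Gromov--Witten invariants that we use. Section \ref{spheres} constructs $J_v$ and finds its holomorphic spheres, and Section \ref{product} computes the quantum product. Cohomology has complex coefficients throughout.

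\section{Twistor spaces}\label{twistor}

\subsection{Setting}
Let $\psi$ be a point of $F_x=\tau^{-1}(x)$. We write a tangent vector $X\in T_\psi Z$ as a pair $(a,B)$, where $a=d\tau(X)\in T_xM$ and $B$ is the covariant derivative of $\psi$ along $X$. Thus $B$ is a skew endomorphism of $T_xM$ which anticommutes with $\psi$. The Eells--Salamon structure is
\[J_-(a,B)=(\psi a,-\psi B).\]
Each fibre $(F_x,J_-)$ is biholomorphic to $\CC\PP^3$. Reznikov's symplectic form $\omega$ is compatible with $J_-$, and $c_1(Z)=-c_1(\mH)$ is a positive multiple of $[\omega]$; see \cite{Rez} and \cite[Proposition 33]{FP}.

Since $M$ is aspherical, $\pi_2(Z)\cong\ZZ$ is generated by the class $A$ of a line in a fibre. We say that a curve in the class $dA$ has \emph{degree} $d$. The splitting $TZ|_{F_x}=\mH\oplus TF_x$ gives $c_1(Z)(A)=-c_1(Z)(A)+4$, so $c_1(Z)(A)=2$. Therefore $h=\frac12c_1(Z)$ restricts to the hyperplane class of each fibre.

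\subsection{Twistor lines}
For a nonzero vector $v\in T_xM$, the map $\psi\mapsto\psi v$ is an $SO(5)$-equivariant fibration of $F_x$ over the 4-sphere of radius $|v|$ in $v^\perp$. Its fibre through $\psi$ is
\[L(\psi,v)=\{\psi'\in F_x:\psi'v=\psi v\}.\]
This is the 2-sphere of positively oriented orthogonal complex structures on the 4-plane orthogonal to $v$ and $\psi v$. Its tangent spaces $\{(0,B):Bv=0\}$ are $J_-$-invariant, and it generates $\pi_2(F_x)$ because $\pi_2(S^4)=0$. So $L(\psi,v)$ is a line in $F_x\cong\CC\PP^3$.

\subsection{Characteristic classes}
\begin{lma}\label{classical}
The classes $1,h,h^2,h^3$ are a basis of $H^*(Z)$ over $H^*(M)$, and
\[c_2(\mH)=2h^2,\qquad h^4=-h\,\tau^*\chi.\]
\end{lma}

\begin{proof}
The first claim is the Leray--Hirsch theorem. The hyperboloid model gives $TM\oplus\RR$ a flat connection, so the real Pontryagin classes of $M$ vanish. Hence $c(\mH)c(\overline{\mH})=1$. In degrees four and eight this says that $c_1^2=2c_2$ and $c_2^2=2c_1c_3$, where $c_i=c_i(\mH)$. Now substitute $c_1=-2h$ and $c_3=\tau^*\chi$.
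\end{proof}

\section{Gromov--Witten invariants}\label{gw}

\subsection{Definitions and standard facts}
Since $Z$ is monotone, the theory in \cite[Chapters 3, 5--7, 11]{MS} applies. All curves have genus zero, and ``tame'' means $\omega$-tame.

For $d\geq1$ and $k\le3$, the invariant $\GW_{d,k}$ is a linear functional on $H^*(Z^k)$. To evaluate it on a class, choose a generic tame $J$ and count the simple $J$-holomorphic spheres of degree $d$ whose $k$ marked points map into a Poincar\'e dual cycle. The answer is independent of $J$. The quantum product is defined by
\[\int_Z(\beta_1\star\beta_2)\cup\beta_3=\int_Z\beta_1\cup\beta_2\cup\beta_3+\sum_{d\geq1}\GW_{d,3}(\beta_1,\beta_2,\beta_3)\,q^d.\]
It is associative and graded commutative, with $\deg q=4$. The fundamental class and divisor axioms say that
\[\GW_{d,3}(1,\beta_2,\beta_3)=0,\qquad \GW_{d,3}(h,\beta_2,\beta_3)=d\,\GW_{d,2}(\beta_2,\beta_3).\]

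We use Gromov compactness in the following form. If tame structures $J_i$ converge smoothly to a tame $J$, then any sequence of $J_i$-holomorphic stable maps of fixed degree has a subsequence converging to a $J$-holomorphic stable map of that degree. The images and the values at the marked points converge too.

\begin{lma}\label{empty}
Let $C$ be a cycle in $Z^3$. Suppose that, for some tame $J$, no $J$-holomorphic stable map of degree $d$ sends its three marked points into $C$. Then $\GW_{d,3}(\PD[C])=0$.
\end{lma}

\begin{proof}
By compactness the hypothesis also holds for all structures near $J$, and these include generic ones.
\end{proof}

\subsection{Counting lines with a parameter}
For tame $J$, let $\mM(J)$ be the space of $J$-holomorphic spheres of degree one with one marked point, modulo reparametrisation. Its expected dimension is $12+2c_1(Z)(A)+2-6=12=\dim Z$. Call $[u,z]\in\mM(J)$ \emph{positive} if the linearised Cauchy--Riemann operator $D_u$ is surjective and the evaluation map $\mM(J)\to Z$ is an orientation-preserving local diffeomorphism at $[u,z]$.

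\begin{lma}\label{family}
Let $P$ be a closed oriented manifold of even dimension, $f\colon P\to Z$ a smooth map, and $(J_p)_{p\in P}$ a smooth family of tame structures. Suppose that for each $p$ exactly one point of $\mM(J_p)$ evaluates to $f(p)$, and that this point is positive. Let $E\to P$ be the $S^2$-bundle formed by the domains of these curves, and let $e\colon E\to Z$ be the evaluation map. Then, for $\beta\in H^{\dim P+2}(Z)$,
\[\GW_{1,2}(\beta,\PD f_*[P])=\int_Ee^*\beta.\]
\end{lma}

\begin{proof}
For an arbitrary family $\bJ=(J_p)$ of tame structures, put
\[\mN(\bJ)=\{(p,[u,z]):[u,z]\in\mM(J_p),\ u(z)=f(p)\},\]
and let $E(\bJ)\to\mN(\bJ)$ be the bundle of domains. No spherical class has positive area less than that of $A$, so there are no bubbles and no multiple covers. Thus $\mN(\bJ)$ is compact, as is the corresponding space for a path of families.

On the universal moduli space of pairs $(u,J)$ with $u$ simple, evaluation at a point of the domain is a submersion \cite[Proposition 3.4.2]{MS}. At any given $p$, the structure $J_p$ can be varied freely. By the Sard--Smale theorem, any two families for which $\mN(\bJ)$ is cut out transversely are therefore joined by a path for which the same is true. This gives a compact oriented cobordism between the two manifolds $E(\bJ)$, over which $e$ extends. So $\int_{E(\bJ)}e^*\beta$ is the same for all transverse families.

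For a generic constant family this integral is the count defining the left-hand side. For the given family, positivity says that $\mN(\bJ)$ is cut out transversely and that $\mN(\bJ)\to P$ is an orientation-preserving diffeomorphism.
\end{proof}

\section{Holomorphic spheres}\label{spheres}

\subsection{A positivity identity}
We first work on the twistor space $\tilde Z$ of the hyperboloid $\HH^6\subset\RR^{6,1}$, which covers $Z$. Fix a unit vector $v\in T_x\HH^6$. The vector $v-x$ is null, and
\[\rho(x')=\langle v-x,x'\rangle\]
is a positive function on $\HH^6$, the exponential of a Busemann function. Its gradient is $V(x')=v-x+\rho(x')x'$, so
\[\rho(x)=1,\qquad V(x)=v,\qquad |V|=\rho,\qquad\nabla_aV=\rho a.\]
Define
\[\pi\colon\tilde Z\to Y=\{w\in T\HH^6:w\perp V,\ |w|=|V|\},\qquad\pi(\psi)=\psi V.\]
This is a fibration over a 10-manifold, and its fibres are the lines $L(\psi,V)$.

We use the Levi-Civita connection to write tangent vectors to $T\HH^6$ as pairs $(a,b)$ of horizontal and vertical parts. Then
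\[d\pi(a,B)=(a,b),\qquad b=BV+\rho\psi a.\]
The tautological 1-form $\theta_w(a,b)=\langle w,a\rangle$ on $T\HH^6$ has exterior derivative $\sigma=d\theta$ given by
\[\sigma\bigl((a,b),(a',b')\bigr)=\langle b,a'\rangle-\langle b',a\rangle.\]

For $\epsilon\geq0$ put
\begin{equation}\label{Jeps}
J^\epsilon(a,B)=(\psi a+\epsilon BV,\,-\psi B).
\end{equation}
The terms $\pm\epsilon\psi BV$ cancel when this map is squared, so $J^\epsilon$ is an almost complex structure. It agrees with $J^0=J_-$ on $\ker d\pi=\{(0,B):BV=0\}$. Hence the fibres of $\pi$ are $J^\epsilon$-holomorphic.

\begin{lma}\label{identity}
If $d\pi(X)=(a,b)$ then $d\pi(J^\epsilon X)=(a',b')$, where
\begin{equation}\label{quot}
a'=(1-\epsilon\rho)\psi a+\epsilon b,\qquad b'=-(1-\epsilon\rho)\psi b-\rho(2-\epsilon\rho)a.
\end{equation}
Consequently
\begin{equation}\label{key}
\boxed{\pi^*\sigma(X,J^\epsilon X)=\epsilon|b|^2+\rho(2-\epsilon\rho)|a|^2.}
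\end{equation}
\end{lma}

\begin{proof}
By definition $a'=\psi a+\epsilon BV$ and $b'=-\psi BV+\rho\psi a'$. Substituting $BV=b-\rho\psi a$ gives \eqref{quot}. In $\langle b,a'\rangle-\langle b',a\rangle$ the two terms involving $\psi$ cancel, because $\psi$ is skew.
\end{proof}

\subsection{Classification of spheres}
The form $\pi^*\sigma$ is exact, so it integrates to zero over every sphere. For a $J^\epsilon$-holomorphic sphere $u$, the integrand in conformal coordinates $(s,t)$ is \eqref{key} with $X=\partial_su$. This has two consequences.
\begin{enumerate}
\item[(S1)] Every $J_-$-holomorphic sphere in $Z$ lies in a fibre of $\tau$. Indeed, it lifts to $\tilde Z$, and there the integrand is $2\rho|a|^2$. This recovers \cite[Lemma 37]{FP}.
\item[(S2)] Every $J^\epsilon$-holomorphic sphere in the region $0<\epsilon\rho<2$ of $\tilde Z$ lies in a fibre of $\pi$. Indeed, the integrand is positive unless $d\pi(X)=0$.
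\end{enumerate}

We now transplant $J^\epsilon$ to $Z$. Fix $r>0$ such that $2r$ is less than the injectivity radius of $M$. Fix a smooth function $\phi\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,r]$ and to $0$ on $[2r,\infty)$. Given a unit vector $v\in T_xM$, identify the ball of radius $2r$ about $x$ with a ball in $\HH^6$. Over this ball define $J_v$ by \eqref{Jeps}, with $\epsilon$ replaced by $\epsilon\,\phi(\mathrm{dist}(x,\cdot))$. Elsewhere put $J_v=J_-$.

The structure $J_v$ depends smoothly on $v$. As $\epsilon\to0$ it converges smoothly to $J_-$, uniformly in $v$. We may therefore fix $\epsilon\in(0,1)$ so small that, for every $v$:
\begin{itemize}
\item $J_v$ is tame, and $\epsilon\rho<2$ on the ball of radius $r$ about $x$;
\item every $J_v$-holomorphic stable map of degree one or two projects to a subset of $M$ of diameter less than $r$.
\end{itemize}
If the second condition failed for arbitrarily small $\epsilon$, compactness would give a connected $J_-$-holomorphic stable map not contained in a fibre of $\tau$. This would contradict (S1).

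\begin{prp}\label{unique}
Let $v\in T_xM$ be a unit vector and let $\psi\in F_x$. Every $J_v$-holomorphic stable map of degree one or two which passes through $\psi$ has image $L(\psi,v)$. In particular, exactly one point of $\mM(J_v)$ evaluates to $\psi$.
\end{prp}

\begin{proof}
Such a map lies over the ball of radius $r$ about $x$, where $J_v=J^\epsilon$. By (S2), $\pi$ is constant on each component, and hence on the whole connected image. If the degree is one, the map is a biholomorphism onto $L(\psi,v)$.
\end{proof}

\subsection{The linearised theory}
\begin{prp}\label{positive}
The point of $\mM(J_v)$ in Proposition \ref{unique} is positive.
\end{prp}

\begin{proof}
Let $u$ be the inclusion of $L=L(\psi,v)$, and let $j$ be the complex structure of $L$. The operator $D_u$ preserves $TL$, where it is the standard surjective $\overline\partial$-operator of $T\CC\PP^1$. So it induces a real-linear Cauchy--Riemann operator $D$ on the normal bundle $N$, and it suffices to study $D$.

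The map $d\pi$ identifies $N$, as a real bundle, with $L\times W$, where $W=T_{\pi(\psi)}Y$. The complex structure $I_\epsilon$ of $N$ at a point $\psi'\in L$ is given by \eqref{quot}, with $\rho=1$ and with $\psi'$ in place of $\psi$. The neighbouring fibres of $\pi$ are holomorphic, so $D$ annihilates the constant sections. By the Leibniz rule, $D$ is therefore the operator
\[D^\epsilon\xi=\tfrac12(d\xi+I_\epsilon\circ d\xi\circ j),\qquad\xi\colon L\to W.\]
Consider the operators $D^\kappa$ given by the same formulae for $\epsilon\le\kappa\le1$. Regard $\sigma$ as a constant, hence exact, 2-form on the vector space $W$. By \eqref{key} it tames $I_\kappa$ at every point of $L$. If $D^\kappa\xi=0$, then $\xi^*\sigma$ is nonnegative and has integral zero, so $\xi$ is constant. Thus $\ker D^\kappa=W$.

Since $c_1(N)=c_1(Z)(A)-2=0$, the Riemann--Roch theorem gives $D^\kappa$ real index $10=\dim W$. So every $D^\kappa$ is surjective, and hence so is $D_u$. Evaluation at $\psi$ maps $\ker D$ isomorphically onto $N_\psi$, and moving the marked point accounts for $T_\psi L$. Therefore $\mM(J_v)\to Z$ is a local diffeomorphism at our point.

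It remains to compare orientations. The canonical orientation of the kernel varies continuously along a path of surjective Cauchy--Riemann operators, and it is the complex orientation when the operator is complex-linear \cite[Section 3.2]{MS}. By \eqref{quot}, $I_1(a,b)=(b,-a)$ is constant along $L$, so $D^1$ is complex-linear. Hence $\ker D=W$ has the orientation defined by $I_1$. By continuity this is also the orientation defined by $I_\epsilon$ at $\psi$, which is that of $N_\psi$.
\end{proof}

\section{The quantum product}\label{product}

\subsection{Classes from the base}
\begin{prp}\label{module}
For $y\in H^*(M)$ and $\beta\in H^*(Z)$ we have $\tau^*y\star\beta=\tau^*y\cup\beta$.
\end{prp}

\begin{proof}
Let $K=\{(z_1,z_2,z_3)\in Z^3:\tau(z_1)=\tau(z_2)\}$, a closed submanifold. For any $\beta'\in H^*(Z)$, the class
\[\tau^*y\times\beta\times\beta'-1\times(\tau^*y\cup\beta)\times\beta'\]
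restricts to zero on $K$. It therefore comes from $H^*(Z^3,K)$, and is Poincar\'e dual to a cycle in $Z^3\setminus K$. By (S1), every $J_-$-holomorphic stable map sends its marked points into $K$. So Lemma \ref{empty} gives, for all $d\geq1$,
\[\GW_{d,3}(\tau^*y,\beta,\beta')=\GW_{d,3}(1,\tau^*y\cup\beta,\beta')=0.\qedhere\]
\end{proof}

\subsection{Powers of the first Chern class}
\begin{prp}\label{products}
We have $h\star h=h^2+q$, $\ h\star h^2=h^3$ and $h\star h^3=h^4+qh^2$.
\end{prp}

\begin{proof}
For $k=1,2,3$ the grading gives
\[h\star h^k=h^{k+1}+q\gamma_k+q^2\delta_k,\qquad\gamma_k\in H^{2k-2}(Z),\quad\delta_k\in H^{2k-6}(Z).\]

\emph{Curves of degree two.} Only $\delta_3=\GW_{2,3}(h,h^3,\pt)$ can be nonzero. Fix $\psi\in F_x$ and a unit vector $v\in T_xM$. The class $h^3$ is Poincar\'e dual to a 6-cycle, which we may take disjoint from the 2-sphere $L(\psi,v)$ because $6+2<12$. By Proposition \ref{unique}, no $J_v$-holomorphic stable map of degree two meets both $\psi$ and this cycle. Hence $\delta_3=0$ by Lemma \ref{empty}.

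\emph{Twistor lines.} By Thom's theorem \cite{Th}, the rational homology of $Z$ is spanned by classes $f_*[P]$, where $f\colon P\to Z$ is a smooth map from a closed oriented manifold. So it suffices to evaluate $\gamma_k$ on such classes with $\dim P=2k-2\le4$.

The bundle $f^*\tau^*TM$ has real rank $6>\dim P$, so it has a smooth unit section $v$. By Propositions \ref{unique} and \ref{positive}, the family $J_p=J_{v(p)}$ satisfies the hypotheses of Lemma \ref{family}. The fibre of $\varpi\colon E\to P$ over $p$ is the line $L(f(p),v(p))$. By the divisor axiom and Lemma \ref{family},
\[\int_Pf^*\gamma_k=\GW_{1,2}(h^k,\PD f_*[P])=\int_Ee^*h^k.\]

Let $\Pi\to P$ be the oriented bundle of 4-planes orthogonal to $v(p)$ and $f(p)v(p)$. The bundle $e^*\mH$ is the sum of the trivial complex line spanned by $v$ and a complex bundle of rank two whose underlying oriented real bundle is $\varpi^*\Pi$. So $e^*c_2(\mH)$ is the pullback of the Euler class of $\Pi$. Restricting to the section $p\mapsto f(p)$ of $E$ identifies this Euler class with $f^*c_2(\mH)$. Since $c_2(\mH)=2h^2$ by Lemma \ref{classical}, we obtain
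\[e^*h^2=\varpi^*f^*h^2.\]
The class $e^*h$ has integral $1$ on each fibre of $\varpi$. Integrating over the fibres therefore gives
\[\int_Ee^*h^k=\begin{cases}\int_P1&\text{if }k=1,\\[2pt] 0&\text{if }k=2,\\[2pt] \int_Pf^*h^2&\text{if }k=3.\end{cases}\]
Thus $\gamma_1=1$, $\gamma_2=0$ and $\gamma_3=h^2$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
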